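\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers,sort&compress]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\card}{\operatorname{card}}

\begin{document}

\title{\bf\large A Short Proof of the Quantitative CLT for Geometric Statistics of Dependent Marked Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{CXY26} bounded the Wasserstein distance between the normal law and a standardized sum of scores of a marked point process. Their hypothesis is that local score sums and their squares are almost uncorrelated with functions of distant score sums. We give a short proof of their theorem. On a single grid of cubes, one Taylor expansion and an inclusion--exclusion identity express the error in Stein's equation through the covariances appearing in the hypothesis. The resulting estimate covers both exponential and polynomial mixing. No assumption is added, and both rates improve slightly.
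\end{abstract}

\noindent\textit{Key words and phrases:} Stein's method; Wasserstein distance; mixing of score sums; marked point process; inclusion--exclusion.

\medskip
\noindent\textit{AMS 2020 Subject Classification:} Primary 60F05; Secondary 60D05, 60G55.

\section{Introduction and main result}

Let $\hat\cP$ be a marked point process whose points form a stationary process $\cP$ in $\R^d$. No independence is assumed among the points or their marks $M_x$. Many statistics of $\hat\cP$ in a window $\Gamma_\lambda$ of volume $\lambda$, such as point counts, subgraph counts and total edge lengths, can be written as
$$
H_\lambda:=\sum_{x\in\cP\cap\Gamma_\lambda}\xi((x,M_x),\hat\cP,\Gamma_\lambda),
$$
where the \emph{score} $\xi$ records the contribution of one point.

For input with fast decay of correlations, asymptotic normality of $H_\lambda$ was proved in \cite{BYY19}, and in \cite{BYY26} for dependent marks. \citet{CX23} obtained Wasserstein rates under exponential decay of dependence. \citet[Theorem~1.6]{CXY26} then showed that a covariance condition on the score sums is enough to give rates. From this they derived quantitative CLTs for determinantal processes, time series, continuum percolation, interacting diffusions and local $U$-statistics.

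This paper gives a simpler proof of that theorem, based on two observations. First, if $W$ has mean zero and variance one, then
$$
\E[Wf(W)-f'(W)]=\E[Wg(W)],\qquad g(w):=f(w)-w\,\E f'(W).
$$
Only one expression has to be expanded, and since $g'(W)$ is centered, the leading terms of the expansion are already covariances. Second, the quadratic form produced by the expansion is exactly a signed sum of squares of sums over boxes. These squares are what the hypothesis controls. Apart from elementary facts, the proof uses only the textbook bounds on the solution of Stein's equation.

\subsection{Terminology}

The setting and the assumptions are those of \cite{CXY26}. The ground process $\cP$ is simple and stationary, with intensity $\mu\in(0,\infty)$. The marks lie in an arbitrary measurable space, and $\Gamma_\lambda:=[-\frac12\lambda^{1/d},\frac12\lambda^{1/d}]^d$. The score is real-valued and measurable. We abbreviate it to $\xi_x:=\xi((x,M_x),\hat\cP,\Gamma_\lambda)$, with $\xi_x=0$ for $x\notin\Gamma_\lambda$. For Borel $A\subset\R^d$ write
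$$
H_{\lambda,A}:=\sum_{x\in\cP\cap A}\xi_x,\qquad S_A:=H_{\lambda,A}-\E H_{\lambda,A}.
$$
By stationarity, a fixed Lebesgue null set almost surely contains no point of $\cP$. Changing $A$ by such a set therefore does not affect $S_A$. We write $\E_x$ for the Palm expectation at $x$, $\|\cdot\|_p$ for the $L^p$ norm, and $d(A,B)$ for the Euclidean distance between two sets. All boxes and cubes have axis-parallel sides.

\begin{defi}\label{def:mom} (moment conditions)
For $p_1,p_2\in[1,\infty)$, the pair $(\cP,\xi)$ has $(p_1,p_2)$-moments if
$$
b_1:=\|\card(\cP\cap\Gamma_1)\|_{p_1}<\infty,\qquad
b_2:=\sup_{\lambda>0}\sup_{x\in\Gamma_\lambda}(\E_x|\xi_x|^{p_2})^{1/p_2}<\infty .
$$
\end{defi}

Let $\cH_1$ consist of the open boxes whose sides all have length at least $1$, and let $\cH_2$ consist of the unions of two incident members of $\cH_1$. Let $\cF_2$ be the set of $\phi:\R\to\R$ with $\|\phi\|_\infty\vee\|\phi'\|_\infty\le1$, and let $\cF_1$ be $\cF_2$ with the identity map added.

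\begin{defi}\label{def:mix} (mixing of score sums)
Suppose there are positive constants $\gamma_0,\dots,\gamma_3$ such that, for all large $\lambda$ and $j\in\{1,2\}$,
\begin{equation}\label{mix}
|\cov(S_A^j,\phi(S_B))|\le\gamma_1(\diam(A)^{\gamma_0}\vee1)(\diam(B)^{\gamma_0}\vee1)\,\psi(d(A,B))
\end{equation}
whenever $\phi\in\cF_j$, $A\in\cH_j$, $B\subset\Gamma_\lambda$ is a finite disjoint union of members of $\cH_1$, and
\begin{equation}\label{sep}
d(A,B)\ge\gamma_3[\log(\diam(A)\vee\diam(B))\vee1].
\end{equation}
This property is called exponential mixing if $\psi(t)=e^{-\gamma_2t}$, and polynomial mixing if $\psi(t)=t^{-\gamma_2}$.
\end{defi}

We shall use \eqref{mix} only when $A$ is a single box with sides at least $2$. Up to a null set, such a box is the union of two halves sharing a face, so it is allowed for both values of $j$.

\subsection{The quantitative CLT under mixing of score sums}

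Let $Z$ be standard normal, and let $d_W(X,Y)$ be the supremum of $|\E h(X)-\E h(Y)|$ over $1$-Lipschitz functions $h$.

\begin{thm}\label{main} (rates of normal approximation for mixing score sums)
Let $(\cP,\xi)$ have $(p_1,p_2)$-moments with
$$
p:=\frac{p_1p_2}{p_1+p_2-1}\ge3,
$$
and let $\Var H_\lambda=\Omega(\lambda^\nu)$ with $\nu>2/3$.
\begin{description}
\item{(a)} Under exponential mixing,
$$
d_W\left(\frac{H_\lambda-\E H_\lambda}{\sqrt{\Var H_\lambda}},Z\right)=O\left((\log\lambda)^{2d}\lambda^{1-3\nu/2}\right).
$$
\item{(b)} Under polynomial mixing with
\begin{equation}\label{tau}
\tau:=\frac32\left(\frac{2\nu d+2\gamma_0}{3d+\gamma_2}\vee\frac{\nu d+2\gamma_0}{3d+\gamma_2-\gamma_0}\right)<\frac32\nu-1,
\end{equation}
the number $\tau_*:=2(\nu d+\gamma_0)/(3d+\gamma_2-\gamma_0)$ lies in $(0,\tau)$, and
$$
d_W\left(\frac{H_\lambda-\E H_\lambda}{\sqrt{\Var H_\lambda}},Z\right)=O\left(\lambda^{1-3\nu/2+\tau_*}\right)=o(1).
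$$
\end{description}
\end{thm}

\begin{re}
\begin{description}
\item{(i)} (the rates)
Theorem~1.6 of \cite{CXY26} is the same statement with $(\log\lambda)^{3d}$ in (a) and with $\tau$ in place of $\tau_*$ in the bound of (b). It is therefore contained in Theorem~\ref{main}. The gains are incidental. For instance, the power $2d$ also follows from the original argument if its products are estimated by H\"older's inequality.
\item{(ii)} (the condition on $\gamma_2$)
In \cite{CXY26}, the hypothesis of (b) is also written as
$$
\gamma_2>\max\left\{\frac{3(2d-\nu d+2\gamma_0)}{3\nu-2},\ \frac{6(d-\nu d+\gamma_0)}{3\nu-2}+\gamma_0\right\}.
$$
This says that $3d+\gamma_2>\frac{6(\nu d+\gamma_0)}{3\nu-2}$ and $3d+\gamma_2-\gamma_0>\frac{3(\nu d+2\gamma_0)}{3\nu-2}$, which gives \eqref{tau}.
\end{description}
\end{re}

\subsection{Comparison with the literature}

\noindent(i) (The proof in \cite{CXY26})
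That proof, which builds on \cite{CX23}, is the only earlier one we know. It surrounds each cube of unit order by two larger neighborhoods and expands $\E f'(W)$ and $\E[Wf(W)]$ separately. This produces six error terms, one of which vanishes. An auxiliary covariance inequality \cite[Lemma~2.4]{CXY26} extends \eqref{mix} to products of sums over nested boxes, by dissecting the region between them and polarizing. For polynomial mixing the argument is repeated with a different outer neighborhood, and three rates are balanced.

We keep Stein's equation, the deletion of a neighborhood, and the idea of passing from products to squares. Centering $f'(W)$ removes the expansion of $\E f'(W)$, and with it the separate comparison of the variance with its local approximation. The identity in Lemma~\ref{lem:sq} replaces the dissection and the auxiliary covariance inequality. With a single length scale, both parts of the theorem follow from the two-term bound \eqref{master}.

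\medskip
\noindent(ii) (Stein's method for random fields)
Expanding around a sum with a neighborhood deleted goes back to \citet{S72}. For local dependence see \cite{BKR89,CS04,ZX26}, and for strongly mixing fields see \cite{B82,T83}. In particular, \citet{T83} obtains the smaller logarithmic power $d$ under strong mixing. These results assume independence or mixing of $\sigma$-algebras, which Definition~\ref{def:mix} does not provide. Grouping a field into large cubes before applying Stein's method is also standard; see for example \cite{GW18}.

\medskip
\noindent(iii) (The signed sum of squares)
The combinatorics of Lemma~\ref{lem:sq} is familiar in other subjects. Its signs are the M\"obius coefficients of Kikuchi's cluster variation method on the cubic lattice \cite{K51,A88}. For $d=1$, it is the simplest case of writing a flat-top lag window as a difference of two Bartlett windows, as in \citet{PR95}. Our contribution is its use in Stein's method under \eqref{mix}.

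\section{Auxiliary results and the proof of Theorem~\ref{main}}

The moment assumptions of Theorem~\ref{main} are in force throughout. The letter $C$ denotes constants depending only on $d$ and the constants in the hypotheses.

We quote one result \cite[Lemma~2.4]{CGS11}. If $h$ is $1$-Lipschitz, then Stein's equation $f'(w)-wf(w)=h(w)-\E h(Z)$ has a solution with
\begin{equation}\label{fb}
\|f\|_\infty\le2,\qquad\|f'\|_\infty\le1,\qquad\|f''\|_\infty\le2.
\end{equation}
By uniform approximation, smooth $h$ suffice in the definition of $d_W$, and for these $f$ is smooth. Hence, for integrable $W$,
\begin{equation}\label{stein}
d_W(W,Z)\le\sup\big\{|\E[Wf(W)-f'(W)]|:\ f\in C^2(\R)\text{ satisfies \eqref{fb}}\big\}.
\end{equation}

\begin{lma}\label{lem:mom} (third moments)
For all $\lambda$ and every cube $Q$ of side $\ell\ge1$, we have $\|S_Q\|_3\le C\ell^d$.
\end{lma}

\noindent{\it Proof.}
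Let $A$ be a cube of side at most $1$. Put $N:=\card(\cP\cap A)$ and $V:=N^{p_1}+\sum_{x\in\cP\cap A}|\xi_x|^{p_2}$. Stationarity and Campbell's formula give $\E V\le b_1^{p_1}+\mu b_2^{p_2}$. By H\"older's inequality for sums,
$$
|H_{\lambda,A}|\le N^{1-1/p_2}\Big(\sum_{x\in\cP\cap A}|\xi_x|^{p_2}\Big)^{1/p_2}\le V^{(1-1/p_2)/p_1+1/p_2}=V^{1/p}.
$$
Thus $\|S_A\|_3\le2\|H_{\lambda,A}\|_p\le C$. Now split $Q$ into $\lceil\ell\rceil^d$ such cubes and use Minkowski's inequality. \qed

\medskip
A \emph{block} is a set $K=I_1\times\dots\times I_d\subset\Z^d$ in which each $I_r$ consists of one integer or of two consecutive integers. Its sign is $\varepsilon_K:=\prod_{r}(-1)^{\card I_r}$. Let $K^+$ be the set of sites within sup-distance $1$ of $K$. Singletons are blocks, and we write $i$ for $\{i\}$. Given numbers $(X_i)_{i\in\Z^d}$ and $J\subset\Z^d$, put $X_J:=\sum_{i\in J}X_i$.

\begin{lma}\label{lem:sq} (a signed sum of squares)
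If only finitely many $X_i$ are nonzero, then
$$
\sum_{i\in\Z^d}X_iX_{i^+}=\sum_{K\text{ a block}}\varepsilon_KX_K^2 .
$$
\end{lma}

\noindent{\it Proof.}
Comparing coefficients over ordered pairs $(i,k)$, we must show that
$$
\sum_{K\ni i,k}\varepsilon_K=\mathbf 1\{\|i-k\|_\infty\le1\}.
$$
For $d=1$, the left side is $2-1$ if $i=k$, is $1$ if $|i-k|=1$, and is $0$ otherwise. For general $d$, both sides factor over the coordinates. \qed

\medskip
\noindent{\it Proof of Theorem~\ref{main}.}
Write $\sigma^2:=\Var H_\lambda$ and $W:=(H_\lambda-\E H_\lambda)/\sigma$. Let $\rho=\rho(\lambda)$, to be chosen in Step (iii), satisfy
\begin{equation}\label{rho}
2\gamma_3\log\lambda\le\rho\le\lambda^{1/d}.
\end{equation}
We take $\lambda$ large throughout, so that in particular $\sigma\ge1$ and $\rho\ge2$.

\medskip
\noindent{\em Step (i). The grid.}
Put $n:=\lfloor\lambda^{1/d}/\rho\rfloor$ and $\ell:=\lambda^{1/d}/n\in[\rho,2\rho]$. Tile $\R^d$, up to a null set, by a grid of open cubes $(Q_i)_{i\in\Z^d}$ of side $\ell$, so that $n^d$ of them tile $\Gamma_\lambda$. For sites $i$ and blocks $K$ set
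$$
X_i:=S_{Q_i}/\sigma,\qquad W_K:=W-X_{K^+}.
$$
Then $W=\sum_iX_i$, and $X_i=0$ unless $Q_i\subset\Gamma_\lambda$. Each site lies in $3^d$ blocks, so $X_K$ vanishes for all but at most $(3n)^d$ blocks. Since $\card K^+\le4^d$, Lemma~\ref{lem:mom} gives
\begin{equation}\label{m}
\|X_K\|_3\vee\|X_{K^+}\|_3\le m:=C\rho^d/\sigma .
\end{equation}

We have $\sigma X_K=S_A$ and $\sigma W_K=S_B$, where $A$ is a box with sides $\ell$ or $2\ell$, and $B$ is the union of the cubes $Q_i\subset\Gamma_\lambda$ with $i\notin K^+$. Here $d(A,B)\ge\rho$ and both diameters are at most $2\sqrt d\,\lambda^{1/d}$, so \eqref{rho} implies \eqref{sep}. Therefore \eqref{mix} yields, for $j\in\{1,2\}$ and $\phi\in\cF_j$,
\begin{equation}\label{eta}
|\cov(X_K^j,\phi(\sigma W_K))|\le\eta:=C\rho^{\gamma_0}\lambda^{\gamma_0/d}\psi(\rho)/\sigma .
\end{equation}
(If $B$ is empty, the covariance is zero.)

\medskip
\noindent{\em Step (ii). The expansion.}
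Let $f\in C^2(\R)$ satisfy \eqref{fb}, and put $g(w):=f(w)-w\,\E f'(W)$. Since $\|g''\|_\infty\le2$, Taylor's formula gives
$$
|g(W)-g(W_i)-X_{i^+}g'(W)|\le X_{i^+}^2 .
$$
Multiply the expression inside the modulus by $X_i$, sum over $i$, and apply Lemma~\ref{lem:sq}:
$$
Wg(W)=\sum_iX_ig(W_i)+\sum_K\varepsilon_KX_K^2\,g'(W)+R,\qquad|R|\le\sum_i|X_i|X_{i^+}^2 .
$$
Now take expectations. As $\E W^2=1$, $\E X_i=0$ and $g'(W)=f'(W)-\E f'(W)$, we get
\begin{equation}\label{key}
\E[Wf(W)-f'(W)]=\sum_i\cov(X_i,g(W_i))+\sum_K\varepsilon_K\cov(X_K^2,f'(W))+\E R .
\end{equation}

H\"older's inequality and \eqref{m} give $|\E R|\le n^dm^3$. By \eqref{fb} and $\sigma\ge1$, the functions $\frac12f(\cdot/\sigma)$ and $\frac12f'(\cdot/\sigma)$ belong to $\cF_2$. Applying \eqref{eta} with $j=1$ to the first of them and to the identity, we obtain
$$
|\cov(X_i,g(W_i))|\le|\cov(X_i,f(W_i))|+|\cov(X_i,W_i)|\le3\eta .
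$$
Next, $|f'(W)-f'(W_K)|\le2|X_{K^+}|$. H\"older's inequality, together with \eqref{eta} for $j=2$ and the second function, then gives
$$
|\cov(X_K^2,f'(W))|\le|\cov(X_K^2,f'(W_K))|+4\|X_K\|_3^2\|X_{K^+}\|_3\le2\eta+4m^3 .
$$
Hence \eqref{stein} and \eqref{key} show that $d_W(W,Z)\le Cn^d(m^3+\eta)$. Since $n^d\le\lambda\rho^{-d}$ and $\sigma^{-1}\le C\lambda^{-\nu/2}$, it follows that
\begin{equation}\label{master}
d_W(W,Z)\le C\lambda^{1-3\nu/2}\rho^{2d}\Big[1+\lambda^{\nu+\gamma_0/d}\rho^{\gamma_0-3d}\psi(\rho)\Big].
\end{equation}

\medskip
\noindent{\em Step (iii). The choice of $\rho$.}

(a) Take $\rho=c\log\lambda$, where $c\ge2\gamma_3$ and $c\gamma_2>\nu+\gamma_0/d$. Then \eqref{rho} holds for large $\lambda$, and the bracket in \eqref{master} tends to $1$. This proves (a).

(b) Lemma~\ref{lem:mom} with $Q=\Gamma_\lambda$ gives $\sigma\le C\lambda$. So $\nu\le2$, and \eqref{tau} implies $0<\tau<2$. Put $D:=3d+\gamma_2-\gamma_0$. The first fraction in \eqref{tau} gives
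$$
\tau D\ge3\nu d+3\gamma_0-\tau\gamma_0>3\nu d+\gamma_0 .
$$
Thus $D>0$, and the second fraction gives $\tau D\ge\frac32\nu d+3\gamma_0$. Averaging these two bounds yields $\tau D>2\nu d+2\gamma_0=\tau_*D$. Hence $0<\tau_*<\tau<2$.

Consequently $\rho=\lambda^{\tau_*/(2d)}$ satisfies \eqref{rho} for large $\lambda$. For this choice $\rho^{2d}=\lambda^{\tau_*}$ and $\rho^{D}=\lambda^{\nu+\gamma_0/d}$, so the bracket in \eqref{master} equals $2$. This proves (b). \qed

\begin{thebibliography}{99}

\bibitem[An(1988)]{A88} An, G.~(1988). A note on the cluster variation method. \emph{J. Stat. Phys.}~\textbf{52}, 727--734.

\bibitem[Barbour, Karo\'nski and Ruci\'nski(1989)]{BKR89} Barbour, A. D., Karo\'nski, M. and Ruci\'nski, A.~(1989). A central limit theorem for decomposable random variables with applications to random graphs. \emph{J. Combin. Theory Ser. B}~\textbf{47}, 125--145.

\bibitem[B{\l}aszczyszyn, Yogeshwaran and Yukich(2019)]{BYY19} B{\l}aszczyszyn, B., Yogeshwaran, D. and Yukich, J. E.~(2019). Limit theory for geometric statistics of point processes having fast decay of correlations. \emph{Ann. Probab.}~\textbf{47}, 835--895.

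\bibitem[B{\l}aszczyszyn, Yogeshwaran and Yukich(2026)]{BYY26} B{\l}aszczyszyn, B., Yogeshwaran, D. and Yukich, J. E.~(2026). Limit theory for Lipschitz-localized statistics in random geometric models. arXiv:2605.28430.

\bibitem[Bolthausen(1982)]{B82} Bolthausen, E.~(1982). On the central limit theorem for stationary mixing random fields. \emph{Ann. Probab.}~\textbf{10}, 1047--1050.

\bibitem[Chen, Goldstein and Shao(2011)]{CGS11} Chen, L. H. Y., Goldstein, L. and Shao, Q.-M.~(2011). \emph{Normal Approximation by Stein's Method}. Springer.

\bibitem[Chen and Shao(2004)]{CS04} Chen, L. H. Y. and Shao, Q.-M.~(2004). Normal approximation under local dependence. \emph{Ann. Probab.}~\textbf{32}, 1985--2028.

\bibitem[Cong and Xia(2023)]{CX23} Cong, T. and Xia, A.~(2023). Convergence rate for geometric statistics of point processes having fast decay of dependence. \emph{Electron. J. Probab.}~\textbf{28}, 1--35.

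\bibitem[Cong, Xia and Yukich(2026)]{CXY26} Cong, T., Xia, A. and Yukich, J. E.~(2026). Quantitative CLTs for geometric statistics of dependent marked point processes. arXiv:2606.27898.

\bibitem[Goldstein and Wiroonsri(2016)]{GW18} Goldstein, L. and Wiroonsri, N.~(2016). Stein's method for positively associated random variables with applications to the Ising and voter models, bond percolation, and contact process. arXiv:1603.05322.

\bibitem[Kikuchi(1951)]{K51} Kikuchi, R.~(1951). A theory of cooperative phenomena. \emph{Phys. Rev.}~\textbf{81}, 988--1003.

\bibitem[Politis and Romano(1995)]{PR95} Politis, D. N. and Romano, J. P.~(1995). Bias-corrected nonparametric spectral estimation. \emph{J. Time Ser. Anal.}~\textbf{16}, 67--103.

\bibitem[Stein(1972)]{S72} Stein, C.~(1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}~\textbf{2}, 583--602.

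\bibitem[Takahata(1983)]{T83} Takahata, H.~(1983). On the rates in the central limit theorem for weakly dependent random fields. \emph{Z. Wahrsch. Verw. Gebiete}~\textbf{64}, 445--456.

\bibitem[Zhang and Xie(2026)]{ZX26} Zhang, Y. and Xie, Q.~(2026). Wasserstein-$p$ central limit theorem rates: from local dependence to Markov chains. arXiv:2601.08184.

\end{thebibliography}
\end{document}
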